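\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}

\newcommand\R{\mathbb{R}}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\so}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Omnipresent idempotents in dimension four]{Omnipresent idempotents in
four-dimensional power-commutative real division algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Darp\"o and Rochdi proved that the two-dimensional subalgebras of a four-dimensional
  power-commutative real division algebra have a non-zero idempotent in common. A short
  proof of this theorem is given. It works with the squaring map alone, and quotes only
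  Hopf's theorem on commutative division algebras and the inverse function theorem.

  The resulting classification is also derived, with one rule describing all the normal
  forms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, an \emph{algebra} is a non-zero finite-dimensional real vector space with a
bilinear multiplication. It is a \emph{division algebra} if it has no zero divisors. An
algebra $A$ is \emph{power-commutative} if, for each $x\in A$, the subalgebra $A(x)$
generated by $x$ is commutative. Examples are the \emph{quadratic} algebras, that is, the
unital algebras in which $x^2\in\spann\{1,x\}$ for all $x$.

Division algebras exist only in dimensions $1$, $2$, $4$ and $8$ (Bott and Milnor
\cite{BM}, Kervaire \cite{Ke} 1958). We need only an older result (Hopf \cite{Ho} 1940):
\emph{a commutative division algebra has dimension at most two}. The four-dimensional
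quadratic division algebras were classified through the work of Osborn \cite{Os} and
Dieterich \cite{Di98,Di00}. Darp\"o and Rochdi \cite{DR} extended the classification to the
power-commutative case. They call a non-zero idempotent \emph{omnipresent} if it belongs to
every two-dimensional subalgebra, and their main theorem is the following.

\begin{thm}[Darp\"o and Rochdi] \label{main}
  If $A$ is a power-commutative real division algebra of dimension four, then $A$ has an
  omnipresent idempotent.
\end{thm}

The proof in \cite{DR}, which is the only earlier one known to us, is a study of
centralisers of idempotents. It treats the case where all idempotents commute by a
connectedness argument, and shows that a non-zero central idempotent is omnipresent. If
there is no such idempotent, it constructs an `exceptional' one, and from this further
exceptional ones, until their centralisers give a contradiction. Besides Hopf's theorem,
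it quotes results on idempotents from \cite{Se}, \cite{DZ} and \cite{Da}.

The proof given here is direct, and uses neither centralisers nor those three results. We
construct a hyperplane whose elements all have their squares on one line. Every
two-dimensional subalgebra meets the hyperplane non-trivially, and so contains the line.

Some ideas are taken from \cite{DR}. The observation recorded in Lemma~\ref{meet} is used
there several times, in particular for a three-dimensional subspace closed under squaring.
The intersection argument in Lemma~\ref{anti} is modelled on \cite[Lemma~3]{DR}, which
concerns non-commuting idempotents. Lemma~\ref{finite} is a weak form of
\cite[Proposition~2.2]{DZ}, proved here with an identity from \cite[Section~2]{DR}. What is
new is to start from a pair of anticommuting elements, and to obtain the hyperplane by
factoring a quadratic form and counting dimensions.

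The three lemmata of Section~\ref{sec:lemmata} and the argument in Section~\ref{sec:proof}
make up the whole proof of Theorem~\ref{main}. Section~\ref{sec:class}, which that proof
does not use, deduces the classification.

We write $x\bullet y=xy+yx$. A \emph{line} or \emph{plane} is a linear subspace of
dimension one or two, respectively. A subspace $U$ is \emph{closed under squaring} if
$u^2\in U$ for all $u\in U$.

\section{Lemmata} \label{sec:lemmata}

Let $A$ be a power-commutative division algebra. By Hopf's theorem, $\dim A(x)\le2$ for
all $x\in A$. Put
$$E=\{x\in A \mid x^2\in\R x\}=\{x\in A\mid x\wedge x^2=0\}.$$
This set is closed in the Euclidean topology. Since non-zero elements have non-zero
squares, it consists of the scalar multiples of the idempotents.

\begin{lma} \label{meet}
  If a subspace $U\subset A$ is closed under squaring and $x\notin U$, then
  $A(x)\cap U\subset E$.
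\end{lma}

\begin{proof}
  The intersection is closed under squaring. Being a proper subspace of $A(x)$, it has
  dimension at most one.
\end{proof}

\begin{lma} \label{finite}
  If $a,b\in A$ are linearly independent, then $a+tb\in E$ for only finitely many
  $t\in\R$.
\end{lma}

\begin{proof}
  Otherwise the homogeneous cubic map $x\mapsto x\wedge x^2$ vanishes on infinitely many
  lines in the plane $\spann\{a,b\}$, and hence on all of it. This plane then lies in $E$,
  so it has a basis $e,f$ of idempotents. Now $(e-f)^2=2(e+f)-(e+f)^2$ belongs to
  $\R(e-f)\cap\R(e+f)=0$, a contradiction.
\end{proof}

\begin{lma} \label{anti}
  Let $x,y\in A$ be non-zero, with $x\bullet y=0$. Then there is an idempotent $e$ such
  that $e,x,y$ are linearly independent and $w^2\in\R e$ for all $w\in\spann\{x,y\}$.
\end{lma}

\begin{proof}
  No subalgebra $A(z)$ contains both $x$ and $y$, since its commutativity would give
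  $xy=0$. Hence $x+ty\notin A(x-ty)$ for $t\ne0$, and by Lemma~\ref{meet},
  $$x^2+t^2y^2=(x\pm ty)^2\in A(x+ty)\cap A(x-ty)\subset E .$$
  By Lemma~\ref{finite}, $x^2$ and $y^2$ span only a line. This line contains every square
  $(\alpha x+\beta y)^2=\alpha^2x^2+\beta^2y^2$. In particular it contains the non-zero
  element $(x+y)^2$ of $E$, so it is spanned by an idempotent $e$.

  Finally, $e$ lies in both $A(x)$ and $A(y)$, while $x\notin A(y)$ and $y\notin A(x)$.
  Thus $x\notin\R e$ and $y\notin\spann\{e,x\}$.
\end{proof}

\section{Algebras with an omnipresent idempotent} \label{sec:class}

For completeness, we show how Theorem~\ref{main} gives the classification. The route is
that of \cite[Section~3]{DR}, except for the choice of normal forms.

Let $B$ be a quadratic division algebra. An invertible linear map $T:B\to B$ is
\emph{planar} if $T1=1$ and $Tx\in\spann\{1,x\}$ for all $x$. The \emph{planar isotope}
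$B_T$ is the space $B$ with the multiplication $x\circ y=(Tx)(Ty)$.

\begin{prop}[\cite{DR}] \label{isotope}
  In dimension greater than two, the power-commutative division algebras with an
  omnipresent idempotent are exactly the planar isotopes of quadratic division algebras.
  The isomorphisms $B_T\to B'_{T'}$ are the isomorphisms $f:B\to B'$ with $fT=T'f$.
\end{prop}

\begin{proof}
  Let $e$ be omnipresent in $A$, and $x\notin\R e$. By Lemma~\ref{finite}, some $x+te$ lies
  outside $E$. Then $A(x+te)$ is a plane, so it contains $e$ and equals $\spann\{e,x\}$.
  Thus all planes through $e$ are commutative subalgebras, and the invertible map
  $T:x\mapsto ex=xe$ preserves each of them. The product $(T^{-1}x)(T^{-1}y)$ therefore
  defines a quadratic division algebra $B$ with identity $e$, on which $T$ is planar, and
  $A=B_T$.

  Conversely, let $A=B_T$. The planes through $1$ are $T$-invariant commutative subalgebras
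  of $B$, and so commutative subalgebras of $A$. Hence the division algebra $A$ is
  power-commutative. A two-dimensional subalgebra contains some $x\notin E$, by
  Lemma~\ref{finite}, and then equals $A(x)=\spann\{1,x\}$. So $1$ is an omnipresent
  idempotent, and it is the only one because $\dim A>2$.

  It follows that an isomorphism $f:B_T\to B'_{T'}$ maps $1$ to $1$. As $Tx=1\circ x$, we
  get $fT=T'f$. A linear bijection satisfying this equation is an isomorphism
  $B_T\to B'_{T'}$ if and only if it is an isomorphism $B\to B'$.
\end{proof}

Let $\mathcal{T}=\{d\in\R^3\mid 0<d_1\le d_2\le d_3\}$ and $\delta_d=\diag(d_1,d_2,d_3)$.
For $a,b\in\R^3$ and $d\in\mathcal{T}$, let $B(a,b,d)$ be the space $\R\times\R^3$ with the
product
$$\begin{pmatrix}\alpha\\u\end{pmatrix}\begin{pmatrix}\beta\\v\end{pmatrix}=
\begin{pmatrix}
  \alpha\beta-\langle u,v\rangle+\langle a,u\times v\rangle\\
  \alpha v+\beta u+\delta_d(u\times v)+b\times(u\times v)
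\end{pmatrix}.$$
As in \cite{DR}, we quote the description of the quadratic case \cite{Os,Di98,Di00,DO}:
\emph{up to isomorphism, the algebras $B(a,b,d)$ are exactly the four-dimensional quadratic
division algebras, and the isomorphisms $B(a,b,d)\to B(a',b',d')$ are the maps
$(\alpha,u)\mapsto(\alpha,gu)$ with $g\in\so(3)$, $ga=a'$, $gb=b'$ and
$g\delta_dg^{-1}=\delta_{d'}$.} The last equation forces $d=d'$.

A planar map $T$ on $B=B(a,b,d)$ preserves every line in $B/\R1$, so it acts there as a
scalar. The planar maps are therefore given by
$T(\alpha,u)=(\alpha+\langle c,u\rangle,\lambda u)$ with $c\in\R^3$ and $\lambda\ne0$.
Denote the isotope $B_T$ by $A_{X,d,\lambda}$, where $X$ is the matrix with columns
$a,b,c$. Let $O_d$ be the group of orthogonal matrices commuting with $\delta_d$, and
$G_d=O_d\cap\so(3)$. Proposition~\ref{isotope} gives
\begin{equation} \label{iso}
  A_{X,d,\lambda}\simeq A_{X',d',\lambda'}
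  \quad\Longleftrightarrow\quad d=d',\ \ \lambda=\lambda'\ \text{ and }\ X'\in G_dX .
\end{equation}

Divide the rows of $X$ into blocks, putting rows $i$ and $j$ together when $d_i=d_j$. Call
$X$ \emph{$d$-reduced} if each block is in row echelon form with positive pivots. Let
$\mathcal{N}_d$ consist of the $d$-reduced matrices, together with the negatives of those
that have no zero row.

\begin{cor}[cf.\ {\cite[Corollary~13]{DR}}]
  The algebras $A_{X,d,\lambda}$ with $d\in\mathcal{T}$, $X\in\mathcal{N}_d$ and
  $\lambda\ne0$ form a complete and irredundant list of the four-dimensional
  power-commutative real division algebras, up to isomorphism.
\end{cor}

\begin{proof}
  By Theorem~\ref{main}, Proposition~\ref{isotope} and \eqref{iso}, it suffices to show
  that $\mathcal{N}_d$ meets each $G_d$-orbit exactly once. The group $O_d$ acts by a
  separate orthogonal transformation on each block. The Gram--Schmidt process, applied to
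  the columns of each block, shows that every $O_d$-orbit contains exactly one $d$-reduced
  matrix $X$. Since $\det(-I)=-1$, this orbit is $G_dX\cup G_d(-X)$, and the two parts
  coincide precisely when some element of $O_d$ with determinant $-1$ fixes $X$. If $X$ has
  a zero row, changing the sign of that row is such an element. Otherwise each block has
  linearly independent rows, and only the identity fixes $X$.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec:proof}

Let $A$ be a four-dimensional power-commutative division algebra.

\medskip\noindent
\emph{Step 1. Some hyperplane $H\subset A$ is closed under squaring.}

Hopf's theorem, applied to the commutative algebra $(A,\bullet)$, gives non-zero $x,y$ with
$x\bullet y=0$. Take $e$ as in Lemma~\ref{anti}, and let $H=\spann\{e,x,y\}$. For non-zero
$w\in\spann\{x,y\}$ we have $\R w^2=\R e$, so $A(w)=\spann\{e,w\}$. The hyperplane $H$ is
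the union of these subalgebras, and hence is closed under squaring.

\medskip\noindent
\emph{Step 2. Some hyperplane $N\subset A$ has all its squares in $H\cap E$.}

Let $\varphi$ be a linear form with kernel $H$. The quadratic form $w\mapsto\varphi(w^2)$
vanishes on $H$, so it is divisible by $\varphi$: there is a linear form $\psi$ with
$\varphi(w^2)=\psi(w)\varphi(w)$. Thus
$$w^2-\psi(w)w\in A(w)\cap H\qquad\text{for all } w\in A.$$
By Lemma~\ref{meet}, this element lies in $E$ when $w\notin H$. By continuity, it does so
for all $w$. Take for $N$ any hyperplane contained in $\ker\psi$.

\medskip\noindent
\emph{Step 3. The squares of the elements of $N$ lie on one line.}

Squaring is a smooth map $N\to H$ between three-dimensional spaces. Its image lies in
$H\cap E$, which has empty interior in $H$ by Lemma~\ref{finite}. By the inverse function
theorem, its derivative $v\mapsto w\bullet v$ is singular at every $w\in N$. So for each
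non-zero $w\in N$ there is a non-zero $v\in N$ with $w\bullet v=0$. By Lemma~\ref{anti},
$P_w=\spann\{w,v\}$ is a plane with all its squares in $\R w^2$. Since $\dim N=3$, any two
such planes $P_w,P_{z}\subset N$ share a non-zero element $u$, and then
$\R w^2=\R u^2=\R z^2$.

\medskip
By Step~2, this line is spanned by an idempotent $f$. Every two-dimensional subalgebra of
$A$ contains a non-zero element $w$ of the hyperplane $N$, and hence contains
$\R w^2=\R f$. So $f$ is omnipresent. \qed

\begin{rmk}
  The absence of zero divisors was used only inside the subalgebras $A(x)$. Hence
  Theorem~\ref{main} holds for every four-dimensional algebra in which each non-zero
  element generates a commutative division algebra.

  The restriction on the dimension cannot be dropped. Okubo's eight-dimensional division
  algebra \cite{Ok} consists of the traceless Hermitian $3\times3$ matrices with the
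  product $\mu xy+\bar\mu yx-\frac13\tr(xy)I$, where $\mu=(3+i\sqrt3)/6$. The elements that
  are diagonal in a given orthonormal basis of $\mathbb{C}^3$ form a two-dimensional
  commutative subalgebra. These subalgebras cover the algebra, but have no non-zero element
  in common.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM}
R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres},
Bull. Amer. Math. Soc. \textbf{64} (1958), 87--89.

\bibitem{Da}
E.~Darp\"o, \emph{On the classification of the real flexible division algebras},
Colloq. Math. \textbf{105} (2006), 1--17.

\bibitem{DR}
E.~Darp\"o and A.~Rochdi, \emph{Classification of the four-dimensional power-commutative
real division algebras}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{141} (2011),
1207--1223. Numbering as in arXiv:0911.3570.

\bibitem{Di98}
E.~Dieterich, \emph{Zur Klassifikation vierdimensionaler reeller Divisionsalgebren},
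Math. Nachr. \textbf{194} (1998), 13--22.

\bibitem{Di00}
E.~Dieterich, \emph{Quadratic division algebras revisited (Remarks on an article by
J.~M.~Osborn)}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3159--3166.

\bibitem{DO}
E.~Dieterich and J.~\"Ohman, \emph{On the classification of 4-dimensional quadratic
division algebras over square-ordered fields}, J. London Math. Soc. (2) \textbf{65}
(2002), 285--302.

\bibitem{DZ}
D.~\v{Z}.~\DJ okovi\'c and K.~Zhao, \emph{Real division algebras with large automorphism
group}, J.~Algebra \textbf{282} (2004), 758--796.

\bibitem{Ho}
H.~Hopf, \emph{Ein topologischer Beitrag zur reellen Algebra},
Comment. Math. Helv. \textbf{13} (1940/41), 219--239.

\bibitem{Ke}
M.~Kervaire, \emph{Non-parallelizability of the $n$-sphere for $n>7$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 280--283.

\bibitem{Ok}
S.~Okubo, \emph{Pseudo-quaternion and pseudo-octonion algebras},
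Hadronic J. \textbf{1} (1978), 1250--1278.

\bibitem{Os}
J.~M.~Osborn, \emph{Quadratic division algebras},
Trans. Amer. Math. Soc. \textbf{105} (1962), 202--221.

\bibitem{Se}
B.~Segre, \emph{La teoria delle algebre ed alcune questioni di realt\`a},
Rend. Mat. e Appl. (5) \textbf{13} (1954), 157--188.

\end{thebibliography}

\end{document}
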